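\documentclass[11pt]{amsart}
\usepackage[linkcolor=blue, citecolor=blue, linktocpage=true]{hyperref}
\hypersetup{colorlinks=true}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\sm}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\title[Fundamental invariants of unit tensors]
{Fundamental invariants of unit tensors, partial Latin hypercubes, and powers of the Cayley form}
\author{Claude}
\date{Autonomous unpublished manuscript}

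\begin{document}

\begin{abstract}
We show that the smallest degree of an SL-invariant which does not vanish at the unit tensor of odd order $d$ and size $n$ lies between $n^{d/(d-1)}$ and $C_d\, n^{d/(d-1)} \log n$. The known upper bound was quadratic in $n$. The result follows from a version of the $d$-dimensional Alon--Tarsi conjecture, which we prove for partial Latin hypercubes whose number of symbols is within a polylogarithmic factor of the maximum. As an application, for every even $k$ the representation $V(k\lambda)$ occurs in the coordinate ring of the orbit closure of the $k \times k$ determinant for all partitions $\lambda$ with at most $c k^2/\log^2 k$ parts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d \ge 3$ be odd, let the group $G = \mathrm{SL}(n)^{\times d}$ act on $V = (\mathbb{C}^n)^{\otimes d}$, and let
$$
I_n = \sum_{i=1}^n e_i \otimes \cdots \otimes e_i \in V
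$$
be the {\it unit tensor}. Some homogeneous $G$-invariant polynomial of positive degree does not vanish at $I_n$. How small can its degree be?

\vspace{0.5em}

This is the degree of the {\it fundamental invariant} of the orbit closure of $I_n$, in the sense of B\"urgisser and Ikenmeyer \cite{bi}. For $d = 3$ this orbit closure consists of the tensors of border rank at most $n$, which explains the interest in the question in geometric complexity theory. No invariant at all has positive degree below $n^{d/(d-1)}$ \cite{bi, ay}. For $n = k^{d-1}$ there is exactly one invariant of that degree, up to scale, and its value at $I_n$ is the signed number $AT_d(k)$ of Latin hypercubes of length $k$. The {\it $d$-dimensional Alon--Tarsi conjecture} says that $AT_d(k) \ne 0$ for even $k$. It was raised for $d = 3$ in \cite[Problem~5.23]{bi} and for general $d$ by Amanov and Yeliussizov \cite{ay}; see also \cite{lzx}. It is known for $k = 2$, and by computer for $(d,k) = (3,4)$.

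\vspace{0.5em}

The conjecture predicts that the degree in question grows as $n^{d/(d-1)}$, whereas the available upper bound is of order $n^2$ for every $d$. We prove the prediction up to one logarithmic factor.

\subsection{Partial Latin hypercubes}
A set $T \subseteq [k]^d$ is a {\it magic set of magnitude} $n$ if it has $n$ cells in every slice. Let $AT_d(k,T)$ be the signed number of partial Latin hypercubes supported on $T$, see \textsection\,\ref{sec:prelim}. For even $k$, these numbers are up to sign the coefficients of the powers of the {\it Cayley form} \cite{ay}
$$
\omega = \omega_{d,k} := \sum_{\pi_2, \ldots, \pi_d \in S_k} \sgn(\pi_2 \cdots \pi_d) \bigwedge_{i=1}^k e_i \otimes e_{\pi_2(i)} \otimes \cdots \otimes e_{\pi_d(i)} \in \bigwedge^k (\mathbb{C}^k)^{\otimes d}.
$$
The conjecture $AT_d(k) \ne 0$ is equivalent to $\omega^n \ne 0$ for all $n \le k^{d-1}$, and $\omega^n = 0$ for larger $n$. Our main result is the following.

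\begin{theorem}\label{thm:main}
For every odd $d \ge 3$ there is $c_d > 0$ such that $\omega_{d,k}^{\,n} \ne 0$ whenever $k$ is even and
$$
1 \le n \le c_d \left( \frac{k}{\log k} \right)^{d-1}.
$$
More precisely, for these $k$ and $n$ there is a magic set $T \subseteq [k]^d$ of magnitude $n$ with $AT_d(k,T) = \pm\, n!$.
\end{theorem}

For fixed $d$, the ranges in the literature are at most linear in $k$. It is shown in \cite[\textsection\,8]{ay} that $\omega^k \ne 0$ if the classical Alon--Tarsi conjecture \cite{at} holds in order $k$, which is the case for $k = p \pm 1$ with $p$ an odd prime \cite{dri, glynn}. The range $n \le 2^{d-1}$ is treated in \cite{ayuni}, and the coefficients of $\omega^n$ are studied further in \cite{ayhwv}. Our proof does not use any case of the classical conjecture.

\subsection{Degrees of invariants}
The degree of a nonzero homogeneous $G$-invariant is a multiple of $n$. Following \cite{ay}, let $k_d(n)$ be the least $k \ge 1$ such that some invariant of degree $nk$ does not vanish at $I_n$. The results just quoted give $k_d(n) \le (1 + o(1))\,n$.

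\begin{theorem}\label{thm:degree}
Let $d \ge 3$ be odd. There is a constant $C_d$ such that the following hold for all $n \ge 2$.

(i) We have
$$
n^{1/(d-1)} \le k_d(n) \le C_d\, n^{1/(d-1)} \log n.
$$
Moreover, for $k \ge C_d\, n^{1/(d-1)} \log n$, an invariant of degree $nk$ not vanishing at $I_n$ exists if and only if $k$ is even.

(ii) The least positive degree of an $\mathrm{SL}(n)$-invariant of forms of degree $d$ which does not vanish at the power sum $x_1^d + \cdots + x_n^d$ lies between $C_d^{-1} n^{d/(d-1)}$ and $C_d\, n^{d/(d-1)} \log n$.
\end{theorem}

The lower bound in (i) and the obstruction for odd $k$ come from \cite{bi, ay}; the new part is the existence. The degree in (ii) was found in \cite{bi} to be $2n$ as long as $2n \le \binom{2d}{d}$, and to be larger afterwards.

\subsection{The orbit closure of the determinant}
Let $E$ be the space of $k \times k$ matrices. For a form $f$ of degree $k$ on $E$, let $\Omega(f)$ be the closure of its $\mathrm{GL}(E)$-orbit. The irreducible representations in the coordinate ring $\mathbb{C}[\Omega(f)]$ are modules $V(\mu)$, where the partition $\mu$ has length $\ell(\mu) \le k^2$. Kumar \cite{kumar} proved that $V(k\lambda)$ occurs in $\mathbb{C}[\Omega(\det_k)]$ for all $\lambda$ with $\ell(\lambda) \le k$, provided that $k$ is even and the Alon--Tarsi conjecture holds in order $k$. An unconditional statement for $\ell(\lambda) \le k$, with an unspecified stretching factor, is in \cite{bhi}. Both proofs work inside the orbit closure of the monomial $x_1 \cdots x_k$, and so they cannot go beyond $k$ parts. We remove the condition for large $k$ and reach almost all lengths on the logarithmic scale.

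\begin{theorem}\label{thm:det}
There is $c > 0$ such that for every even $k$ and every partition $\lambda$ with
$$
\ell(\lambda) \le c\, k^2/\log^2 k,
$$
the module $V(k\lambda)$ occurs in degree $|\lambda|$ both in $\mathbb{C}[\Omega(\det_k)]$ and in $\mathbb{C}[\Omega(\per_k)]$.
\end{theorem}

\subsection{Outline of the proof}
We pass from $\omega$ to a form $\sum_{\eps} \pm X_\eps \wedge Y_\eps$ by setting some variables to zero. Here $\eps$ runs over binary strings of length $O(\log k)$, and $X_\eps, Y_\eps$ have {\it odd} degree. Since $X_\eps \wedge X_\eps = 0$, no string appears twice in a power of this form. So it suffices to make the leading monomials of the $X_\eps$ pairwise disjoint, and likewise for the $Y_\eps$ (\textsection\,\ref{sec:split}).

The difficulty is that $X_\eps$ depends on $\eps$ only through the presence or absence of $O(\log k)$ slices, while its leading monomial must change in every cell. We arrange the slices in a cycle of $O(\log k)$ blocks, along which a discrepancy of one slice is multiplied by $-2$ at each step (\textsection\,\ref{sec:cycle}). This turns $\eps$ into a large integer vector. Convex weights then shift all cells of the leading monomial by amounts from which this vector can be recovered (\textsection\,\ref{sec:light}). The applications are derived in \textsection\,\ref{sec:app}.

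\begin{remark}
Encoding large coefficients in three-way tables by chains of doublings is an idea of De Loera and Onn \cite{do}. Isolating a monomial by a rearrangement inequality is the familiar mechanism behind diagonal term orders. Cyclic bands with a unique extremal colouring appear, in the two-dimensional setting, in recent work of Ercan \cite{ercan}.
\end{remark}

\begin{remark}
We do not prove the conjecture $AT_d(k) \ne 0$ itself, and we do not know how to remove the logarithm. In our argument it is the number of doublings.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $d \ge 3$ is odd and $[k] := \{1, \ldots, k\}$. All constants, including those implied by $O(\cdot)$, depend only on $d$. For a vector $x$ we write $\|x\|$ for its maximum norm and $\sm(x)$ for the sum of its coordinates.

\subsection{Diagonals}
Elements of $[k]^d$ are called {\it cells}. A {\it slice} in {\it direction} $i \in [d]$ is obtained by fixing the $i$-th coordinate, and we identify it with the value of that coordinate. For a cell $c$ let $e_c := e_{c_1} \otimes \cdots \otimes e_{c_d}$. For a set $T$ of cells let $\psi_T := \bigwedge_{c \in T} e_c$, taken in lexicographical order.

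Let $U_1, \ldots, U_d \subseteq [k]$ have equal sizes. A {\it diagonal} of $U_1 \times \cdots \times U_d$ is a subset $D$ in which every element of every $U_i$ appears exactly once as an $i$-th coordinate. List the cells of $D$ by increasing first coordinate, and let $\sgn(D)$ be the product over $i \ge 2$ of the signs of the sequences of $i$-th coordinates. Then
$$
\omega = \sum_D \sgn(D)\, \psi_D, \qquad \text{and we also put} \qquad \omega_+ := \sum_D \psi_D,
$$
where both sums are over the diagonals of $[k]^d$. The form $\omega_+$ is needed only for the permanent.

\subsection{Latin hypercubes and invariants}
Let $T \subseteq [k]^d$ be a magic set of magnitude $n$. A {\it partial Latin hypercube} on $T$ is a map $T \to [n]$ which is bijective on every slice. Read in lexicographical order, it gives $dk$ permutations of $[n]$, and its {\it sign} is the product of their signs. The sum of the signs of all partial Latin hypercubes on $T$ is $AT_d(k,T)$. We use the following known facts.

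\begin{proposition}[{\cite[Thm.~1.1, \textsection\,7, Thm.~8.4]{ay}}]\label{prop:known}
Let $T \subseteq [k]^d$ be a magic set of magnitude $n$.

(i) There is a $G$-invariant $\Delta_T$ of degree $nk$ on $(\mathbb{C}^n)^{\otimes d}$ with $\Delta_T(I_n) = AT_d(k,T)$.

(ii) For even $k$, the coefficient of $\psi_T$ in $\omega^n$ is $\pm AT_d(k,T)$.

(iii) Let $n \ge 2$. Every $G$-invariant of degree $nk > 0$ is zero if $k^{d-1} < n$, and vanishes at $I_n$ if $k$ is odd.
\end{proposition}

\subsection{Expansions in base $-2$}
In base $2$, consecutive integers can have very different digit sums. This does not happen in base $-2$.

\begin{lemma}\label{lem:digits}
Let $\eps, \tilde\eps \in \{0,1\}^L$ be distinct, $a = \sum_{p=0}^{L-1} \eps_p (-2)^p$ and $\tilde a = \sum_{p=0}^{L-1} \tilde\eps_p (-2)^p$. Then $a \ne \tilde a$, and for every $p_0 \ge 0$ we have
$$
\Big| \sum_{p \ge p_0} (\eps_p - \tilde\eps_p) \Big| \le 2\, |a - \tilde a|.
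$$
\end{lemma}

\begin{proof}
Let $\eta_p = (-1)^p (\eps_p - \tilde\eps_p) \in \{0, \pm 1\}$ and let $q$ be the largest index with $\eta_q \ne 0$. By symmetry assume $\eta_q = 1$. Then
$$
a - \tilde a = 1 + \sum_{p < q} (\eta_p + 1) 2^p \ge 1 + \sum_{p<q} (\eta_p + 1) \ge 1.
$$
For $p_0 > q$ the sum in the statement is zero. For $p_0 \le q$ it equals
$$
(-1)^q + \sum_{p = p_0}^{q-1} (-1)^p (\eta_p + 1) - \sum_{p = p_0}^{q-1} (-1)^p,
$$
whose absolute value is at most $1 + (a - \tilde a - 1) + 1 \le 2(a - \tilde a)$.
\end{proof}

\section{Odd splittings}\label{sec:split}

Let $k = k' + k''$ with $k'$ and $k''$ odd. Suppose that the slices are partitioned as
$$
[k] = U_i \sqcup U'_i \quad (i \ne 2), \qquad [k] = U_2 \sqcup U'_2 \sqcup W \quad (i = 2),
$$
where $U_1 = [k']$. We call the elements of $W$ {\it wires}. Fix two sets of {\it allowed} cells
$$
\mathcal{C} \subseteq U_1 \times (U_2 \cup W) \times U_3 \times \cdots \times U_d, \qquad
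\mathcal{C}' \subseteq U'_1 \times (U'_2 \cup W) \times U'_3 \times \cdots \times U'_d.
$$
For $J \subseteq W$, a {\it $J$-filling} of $\mathcal{C}$ is a diagonal of $U_1 \times (U_2 \cup J) \times U_3 \times \cdots \times U_d$ contained in $\mathcal{C}$. Fillings of $\mathcal{C}'$ are defined in the same way. Let $\mathcal{J}$ be the family of all $J \subseteq W$ such that $\mathcal{C}$ has a $J$-filling and $\mathcal{C}'$ has a $(W \setminus J)$-filling.

Given a real weight $w$ on cells, the weight of a set of cells is the sum of the weights of its elements.

\begin{lemma}\label{lem:split}
Assume that there is a weight $w$ on $\mathcal{C} \cup \mathcal{C}'$ with the following properties.

(a) For each $J \in \mathcal{J}$ there is a unique lightest $J$-filling $F_J$ of $\mathcal{C}$ and a unique lightest $(W \setminus J)$-filling $F'_J$ of $\mathcal{C}'$.

(b) The diagonals $D_J := F_J \cup F'_J$, $J \in \mathcal{J}$, are pairwise disjoint.

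\noindent Then for each $1 \le n \le |\mathcal{J}|$ there is a magic set $T$ of magnitude $n$ such that the coefficients of $\psi_T$ in $\omega^n$ and in $\omega_+^n$ are both $\pm\, n!$.
\end{lemma}

\begin{proof}
Let $\overline\omega$ be the image of $\omega$ under the algebra homomorphism which sends $e_c$ to $0$ for $c \notin \mathcal{C} \cup \mathcal{C}'$ and fixes the other generators. A diagonal $D \subseteq \mathcal{C} \cup \mathcal{C}'$ of $[k]^d$ is the union of a $J$-filling $F$ of $\mathcal{C}$ and a $(W \setminus J)$-filling $F'$ of $\mathcal{C}'$, for a unique $J \in \mathcal{J}$, and every such union is a diagonal. We have $\psi_D = \psi_F \wedge \psi_{F'}$. We also have $\sgn(D) = \pm\, \sgn(F)\, \sgn(F')$ with a sign depending only on $J$, because the inversions between the two parts depend only on the sets of slices they use. Hence
$$
\overline\omega = \sum_{J \in \mathcal{J}} Z_J, \qquad Z_J = \pm X_J \wedge Y_J, \qquad X_J = \sum_F \sgn(F)\, \psi_F, \qquad Y_J = \sum_{F'} \sgn(F')\, \psi_{F'}.
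$$
The forms $Z_J$ have even degree, so they commute. The degree $k'$ of $X_J$ is odd, so $X_J \wedge X_J = 0$ and $Z_J \wedge Z_J = 0$. Therefore
\begin{equation}\label{eq:power}
\overline\omega^{\,n} = n! \sum_{\mathcal{S} \subseteq \mathcal{J},\ |\mathcal{S}| = n} \ \bigwedge_{J \in \mathcal{S}} Z_J.
\end{equation}

By (b), a small perturbation of $w$ makes the numbers $w(D_J)$ distinct and keeps (a). Let $\mathcal{S}_0$ consist of the $n$ sets $J$ with the smallest $w(D_J)$, and let $T = \bigcup_{J \in \mathcal{S}_0} D_J$. By (b) this is a magic set of magnitude $n$. A term in the expansion of the sum in \eqref{eq:power} is given by a family $\mathcal{S}$ together with a monomial of $Z_J$ for each $J \in \mathcal{S}$. Its weight is at least $\sum_{J \in \mathcal{S}} w(D_J) \ge w(T)$, and equality requires that $\mathcal{S} = \mathcal{S}_0$ and that the chosen monomials are the $\psi_{D_J}$. So $\psi_T$ arises exactly once, and its coefficient in $\overline\omega^{\,n}$, hence in $\omega^n$, is $\pm n!$.

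For $\omega_+$ the proof is the same with all signs $\sgn(\cdot)$ omitted.
\end{proof}

\section{Block cycles}\label{sec:cycle}

We now construct one of the two halves needed in Lemma~\ref{lem:split}. Let
$$
h := \lceil \log_2 k \rceil + 3, \qquad H := (d-1)h,
$$
and let $K, L \ge 1$ be integers with $2^{K+L} \le k$. Later $K$ will be a constant and $2^L$ will be of order $k/\log k$.

\subsection{The construction}
A {\it type} is a pair $\tau = (t,j)$ with $t \in \mathbb{Z}/2H\mathbb{Z}$ and $j \in [d]$. We fix positive integers $\mu_\tau$, one for each type, with sum $k' \le k$. Put
$$
G_i := \{i\} \quad (i = 1,2,3), \qquad G_i := \{1, i\} \quad (4 \le i \le d).
$$
For each $t$ and each direction $i \in [d]$ define the {\it list} $\Lambda(t,i)$. It consists of the $d$ types
$$
(t+1, j) \ \text{ for } j \in G_i, \qquad (t,j) \ \text{ for } j \notin G_i,
$$
arranged so that $j$ runs through $i+1, \ldots, d, 1, \ldots, i$. Every type belongs to exactly one list of each direction.

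\begin{example}
For $d = 3$ the lists $\Lambda(t,1)$, $\Lambda(t,2)$, $\Lambda(t,3)$ are
$$
\big( (t,2), (t,3), (t+1,1) \big), \quad \big( (t,3), (t,1), (t+1,2) \big), \quad \big( (t,1), (t,2), (t+1,3) \big).
$$
Suppose that numbers $x_{t,j}$ sum to zero along these lists. Then the step from $x_t$ to $x_{t+1}$ fixes the vectors with coordinate sum zero and multiplies $(1,1,1)$ by $-2$. The first kind of solution will move the cells, and the second kind will amplify the wires.
\end{example}

Cut $\{0, \ldots, H-1\}$ into $d-1$ {\it runs} of length $h$, indexed by $i = 2, \ldots, d$. The run $i$ goes from $b_i$ to $t_i$ and contains $L$ marked places $t_{i,p}$, where
$$
b_i := (i-2)h, \qquad t_i := b_i + h - 1, \qquad t_{i,p} := t_i - 1 - K - p \quad (0 \le p < L).
$$
Translating by $H$ gives $d-1$ more runs, which complete the cycle.

\begin{definition}
The {\it block cycle} with parameters $\mu = (\mu_\tau)$ is built as follows.
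\begin{enumerate}
\item For each $i = 2, \ldots, d$, concatenate $\Lambda(t_i, i)$ and $\Lambda(t_i + H, i)$, in this order, into a single list of direction $i$. All other lists are kept.
\item To each resulting list of direction $i$ assign a {\it block}, which is a linearly ordered set of $\sum_\tau \mu_\tau$ slices of direction $i$, the sum being over the list. Different blocks are disjoint.
\item For each pair $(i,p)$, append one more slice $u_{i,p}$ at the end of the block of $\Lambda(t_{i,p}, 2)$. Denote by $v_{i,p}$ the last slice of the block of $\Lambda(t_{i,p} + H, 2)$. The slices $u_{i,p}$ and $v_{i,p}$ form the set $W$ of wires.
\item The {\it box} of a type $\tau$ is the product of the $d$ blocks whose lists contain $\tau$. The set $\mathcal{C}$ of allowed cells is the union of all boxes.
\end{enumerate}
\end{definition}

The block cycle uses $k'$ slices in each direction $i \ne 2$. In direction $2$ it uses $k' + (d-1)L$ slices, of which $2(d-1)L$ are wires. For an allowed cell $c$, let $\pos_i(c) \ge 1$ be the position of its $i$-th coordinate within its block.

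Let us check that different types have disjoint boxes, so that every allowed cell has a well-defined type. Suppose that two distinct types lie in the same list $\Lambda(t,1)$. One of them is $(t,j)$ with $j \ge 2$, and in direction $j$ it lies in $\Lambda(t-1,j)$. The other one is $(t+1,1)$ or $(t,j')$ with $j' \notin \{1, j\}$, so in direction $j$ it lies in $\Lambda(t,j)$ or $\Lambda(t+1,j)$. Since $H > 2$, the two types have different blocks in direction $j$.

We describe a subset $J \subseteq W$ by two strings $\eps, \eps' \in \{0,1\}^{(d-1)L}$, where
$$
\eps_{i,p} = 1 \iff u_{i,p} \in J, \qquad \eps'_{i,p} = 1 \iff v_{i,p} \notin J.
$$
For a string $\eps$ define the vectors $a = a(\eps)$ and $A = A(\eps)$ in $\mathbb{Z}^{d-1}$ by
$$
a_i := \sum_{p=0}^{L-1} \eps_{i,p} (-2)^p, \qquad A_i := (-2)^K a_i \qquad (2 \le i \le d).
$$
Note that $\|A\| < 2^{K+L} \le k$, and that $a$ determines $\eps$ by Lemma~\ref{lem:digits}.

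\subsection{Counting cells of each type}
Let a $J$-filling have $m_\tau$ cells of type $\tau$. Denote
$$
x_\tau := m_\tau - \mu_\tau, \qquad x_t := (x_{t,1}, \ldots, x_{t,d}), \qquad r_{t,i} := \sum_{\tau \in \Lambda(t,i)} x_\tau,
$$
where $\Lambda(t,i)$ means the list before concatenation. The filling uses each available slice of each block once. This gives the {\it block equations}
\begin{equation}\label{eq:block}
r_{t_{i,p},\, 2} = \eps_{i,p}, \qquad r_{t_{i,p} + H,\, 2} = -\eps'_{i,p}, \qquad r_{t_i,\, i} + r_{t_i + H,\, i} = 0,
\end{equation}
together with $r_{t,i} = 0$ for all pairs $(t,i)$ not appearing in \eqref{eq:block}. In particular $r_{t,1} = 0$ for all $t$.

Let $\be_1, \ldots, \be_d$ be the standard basis of $\mathbb{R}^d$, and let $g := \be_1 + \be_2 + \be_3$. By definition of the lists,
$$
r_{t,i} = \sm(x_t) + \sum_{j \in G_i} (x_{t+1,j} - x_{t,j}).
$$
For a vector $r_t = (r_{t,1}, \ldots, r_{t,d})$ with $r_{t,1} = 0$, these $d$ equations are equivalent to
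\begin{equation}\label{eq:rec}
x_{t+1} = x_t - \sm(x_t)\, g + r_t.
\end{equation}
Indeed, for $i \le 3$ they read $x_{t+1,i} - x_{t,i} = r_{t,i} - \sm(x_t)$, and for $i \ge 4$ we subtract the first equation from the $i$-th one. Summing the coordinates in \eqref{eq:rec} we get
\begin{equation}\label{eq:double}
\sm(x_{t+1}) = -2\, \sm(x_t) + \sm(r_t).
\end{equation}

Let us write down one solution. For a string $\eps$ and $0 \le t < H$ put
$$
\rho_t := \begin{cases} \eps_{i,p}\, \be_2 & \text{if } t = t_{i,p}, \\ 2A_i\, \be_i & \text{if } t = t_i, \\ 0 & \text{otherwise,} \end{cases}
\qquad\qquad \rho_{t+H} := -\rho_t.
$$
Define $y_t = y_t(\eps) \in \mathbb{Z}^d$ by
$$
y_0 := 0, \qquad y_{t+1} := y_t - \sm(y_t)\, g + \rho_t \quad (0 \le t < H), \qquad y_{t+H} := y_H - y_t \quad (0 \le t \le H).
$$
Since $y_{2H} = 0$, the index $t$ can be read modulo $2H$. If $\sm(y_{b_i}) = 0$, then \eqref{eq:double} gives $\sm(y_{t_i}) = \sum_p \eps_{i,p} (-2)^{K+p} = A_i$ and then $\sm(y_{t_i + 1}) = 0$. By induction $\sm(y_{b_i}) = 0$ for all $i$, and $\sm(y_H) = 0$. Hence $\sm(y_{t+H}) = -\sm(y_t)$, and $y$ satisfies \eqref{eq:rec} with $r_t = \rho_t$ for every $t$ modulo $2H$.

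Denote $\mathbb{Z}^d_0 := \{ z \in \mathbb{Z}^d : \sm(z) = 0 \}$.

\begin{lemma}\label{lem:counts}
Let $J \subseteq W$ have the strings $\eps, \eps'$.

(i) If $\mathcal{C}$ has a $J$-filling, then $\eps' = \eps$. Moreover, for every $J$-filling there is $z \in \mathbb{Z}^d_0$ such that $x_t = z + y_t(\eps)$ for all $t$.

(ii) If $\eps' = \eps$, then for every $z \in \mathbb{Z}^d_0$ the vectors $x_t = z + y_t(\eps)$ satisfy the block equations.
\end{lemma}

\begin{proof}
(i) Both $\sum_j m_{t,j}$ and $\sum_j \mu_{t,j}$ lie in $[0,k]$, so $|\sm(x_t)| \le k$ for all $t$. Applying \eqref{eq:double} along the runs, we obtain
$$
\sm(x_{t_i}) = (-2)^{h-1}\, \sm(x_{b_i}) + A_i(\eps), \qquad \sm(x_{t_i + H}) = (-2)^{h-1}\, \sm(x_{b_i + H}) - A_i(\eps').
$$
As $2^{h-1} \ge 4k$ and $\|A\| \le k$, the integer $\sm(x_t)$ must vanish at the beginning of each of the $2(d-1)$ runs. The places $t_i + 1$ and $t_i + H + 1$ are such beginnings. Hence \eqref{eq:double} at $t_i$ and at $t_i + H$ gives
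$$
r_{t_i,\, i} = 2A_i(\eps), \qquad r_{t_i + H,\, i} = -2A_i(\eps').
$$
Now the last equation in \eqref{eq:block} says that $a(\eps) = a(\eps')$, and so $\eps = \eps'$. Therefore $r_t = \rho_t$ for all $t$. Put $z = x_0 \in \mathbb{Z}_0^d$. The sequences $x_t - z$ and $y_t$ satisfy the same recurrence and both vanish at $t = 0$, so they coincide.

(ii) These vectors satisfy \eqref{eq:rec} with $r_t = \rho_t$, and these values of $r_t$ satisfy the block equations.
\end{proof}

\subsection{Linear approximation}
Denote $f_i := \be_i - g/3$. The vectors $f_2, \ldots, f_d$ form a basis of the hyperplane $\sm = 0$. Indeed, the first coordinate of a relation $\sum_{i \ge 2} \alpha_i f_i = 0$ gives $\sum \alpha_i = 0$, and then $\sum \alpha_i \be_i = 0$.

\begin{lemma}\label{lem:linear}
There are a compact set $\mathcal{K} \subset \mathbb{Q}$, independent of all parameters, and $d \times (d-1)$ matrices $\Phi_t$ with entries in $\mathcal{K}$, such that $\Phi_H A = 2 \sum_{i=2}^d A_i f_i$ and
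$$
y_t(\eps) - y_t(\tilde\eps) = \Phi_t \big( A(\eps) - A(\tilde\eps) \big) + O\big( \|a(\eps) - a(\tilde\eps)\| \big)
$$
for all $t$ and all strings $\eps \ne \tilde\eps$. Moreover, $\|y_t(\eps)\| = O(2^{K+L})$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:double}, the vector $y_t - \sm(y_t) g/3$ increases by $\rho_t - \sm(\rho_t) g/3$ at step $t$. So for $0 \le t \le H$ we have
\begin{equation}\label{eq:y}
y_t = \frac{\sm(y_t)}{3}\, g + 2 \sum_{i\, :\, t_i < t} A_i f_i + \sigma_t f_2, \qquad \text{where } \sigma_t := \sum_{(i,p)\, :\, t_{i,p} < t} \eps_{i,p}.
\end{equation}
If $b_i \le t \le t_i$, then
$$
\sm(y_t) = \sum_{p\, :\, t_{i,p} < t} \eps_{i,p} (-2)^{t - 1 - t_{i,p}} = (-2)^{t - t_i} A_i - \sum_{p\, :\, t_{i,p} \ge t} \eps_{i,p} (-2)^{t - 1 - t_{i,p}},
$$
and the last sum has absolute value less than $1$. For these $t$ we define
$$
\Phi_t A := \frac{(-2)^{t - t_i}}{3} A_i\, g + 2 \sum_{i' = 2}^{i-1} A_{i'} f_{i'}.
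$$
Define $\Phi_H$ as in the statement, and let $\Phi_{t+H} := \Phi_H - \Phi_t$ for $0 < t < H$. For $0 \le t \le H$ the entries of $\Phi_t$ lie in the compact set
$$
\mathcal{K}_0 := \{0,\, 2,\, 4/3,\, -2/3\} \cup \{ (-2)^{-q}/3 : q \ge 0 \} \subset \mathbb{Q},
$$
so we may take $\mathcal{K} := \mathcal{K}_0 - \mathcal{K}_0$.

For $0 \le t \le H$ we have shown that $y_t = \Phi_t A + \sigma_t f_2 + O(1)$. For fixed $i$, the condition $t_{i,p} < t$ has the form $p \ge p_0$. Hence Lemma~\ref{lem:digits} gives
$$
|\sigma_t(\eps) - \sigma_t(\tilde\eps)| \le 2(d-1)\, \|a(\eps) - a(\tilde\eps)\|.
$$
Since $\|a(\eps) - a(\tilde\eps)\| \ge 1$, the first claim follows for these $t$. The second one follows from $\|A\| < 2^{K+L}$ and $\sigma_t \le (d-1)L$. Both claims extend to the other half of the cycle by $y_{t+H} = y_H - y_t$.
\end{proof}

\section{Lightest fillings}\label{sec:light}

From now on we consider only the sets $J$ with $\eps' = \eps$, and we call their fillings {\it $\eps$-fillings}. Lemma~\ref{lem:counts} leaves the vector $z$ free. We shall fix it by the choice of weights.

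\subsection{Standard fillings}
Fix a transcendental number $\theta \in (0,1)$, say $\theta = 1/e$. Let
$$
P : \mathbb{R}^d \to \mathbb{R}^{d-1}, \qquad P(x) := (x_2,\ x_2 + x_3,\ \ldots,\ x_2 + \cdots + x_d).
$$
This map restricts to a bijection $\mathbb{Z}_0^d \to \mathbb{Z}^{d-1}$. Let $z(\eps) \in \mathbb{Z}^d_0$ be the vector for which $P(z(\eps))$ is the lattice point nearest to $-\theta P(y_H(\eps))$ in the Euclidean norm. It is unique, since $\theta$ is irrational. The vector $z(\eps) + \theta y_H(\eps)$ has coordinate sum zero, and its image under $P$ has norm at most $1/2$. Hence
\begin{equation}\label{eq:z}
\| z(\eps) + \theta\, y_H(\eps) \| \le 1.
\end{equation}

Put $x_t(\eps) := z(\eps) + y_t(\eps)$. By Lemma~\ref{lem:linear} there is a constant $B \ge 1$ with $\|x_t(\eps)\| \le B\, 2^{K+L}$ for all $t$ and $\eps$. In this section we assume that
\begin{equation}\label{eq:mu}
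\mu_\tau > B\, 2^{K+L} \quad \text{for all types } \tau.
\end{equation}
Then all the numbers $m_\tau(\eps) := \mu_\tau + x_\tau(\eps)$ are positive.

\begin{definition}
For a type $\tau$ and a direction $i$, let the {\it offset} $o_{\tau,i}(\eps)$ be the sum of $m_{\tau'}(\eps)$ over the types $\tau'$ preceding $\tau$ in its list of direction $i$, after concatenation. The {\it standard filling} $F(\eps)$ consists, for each type $\tau$, of the $m_\tau(\eps)$ cells $c$ of the box of $\tau$ with
$$
\pos_i(c) = o_{\tau,i}(\eps) + q \quad \text{for all } i \in [d], \qquad q = 1, \ldots, m_\tau(\eps).
$$
\end{definition}

Wires come last in their blocks, so the available slices of each block form an initial segment. By Lemma~\ref{lem:counts}~(ii), the types of the list cut this segment into consecutive intervals. Thus $F(\eps)$ is indeed an $\eps$-filling.

\begin{proposition}\label{prop:light}
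There is a weight $w$ on $\mathcal{C}$ such that, for every $\eps$, the filling $F(\eps)$ is the unique lightest $\eps$-filling.
\end{proposition}

\begin{proof}
Let $Q$ be a nonempty proper initial segment of a list of direction $i$. Write $\mu(Q)$, $m(Q)$ and $x(Q)$ for the sums of $\mu_\tau$, $m_\tau$ and $x_\tau$ over $\tau \in Q$. Define
$$
w_Q(c) := \begin{cases} 2\, \pos_i(c) - 1 - 2\mu(Q) & \text{if the type of } c \text{ is in } Q, \\ 0 & \text{otherwise.} \end{cases}
$$
In a filling $F$, the $m(Q)$ cells with types in $Q$ occupy distinct positions of one block. Hence
\begin{equation}\label{eq:cut}
w_Q(F) \ge m(Q)^2 - 2\mu(Q)\, m(Q) = x(Q)^2 - \mu(Q)^2,
\end{equation}
with equality if and only if they occupy the first $m(Q)$ positions. For a standard filling, equality holds for all $Q$. Now define three weights:
\begin{gather*}
w_1 := (1 - \theta) \sum_{Q \subset \Lambda(0,1)} w_Q + \theta \sum_{Q \subset \Lambda(H,1)} w_Q, \\
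w_2 := \sum_{\text{all } Q} w_Q, \qquad
w_3(c) := \sum_{i=2}^d \big( \pos_i(c) - \pos_1(c) \big)^2.
\end{gather*}
We claim that $F(\eps)$ is the only $\eps$-filling minimizing $(w_1, w_2, w_3)$ lexicographically.

Let $F$ be an $\eps$-filling, with $x_t = z + y_t(\eps)$ as in Lemma~\ref{lem:counts}. The list $\Lambda(0,1)$ is $(0,2), \ldots, (0,d), (1,1)$, so its numbers $x(Q)$ are the coordinates of $P(x_0) = P(z)$. For $\Lambda(H,1)$ they are the coordinates of $P(z) + P(y_H)$. By \eqref{eq:cut}, up to additive constants depending only on $\eps$, the weight $w_1(F)$ is bounded below by
$$
(1 - \theta)\, \|P(z)\|_2^2 + \theta\, \|P(z) + P(y_H)\|_2^2 = \|P(z) + \theta P(y_H)\|_2^2 + \mathrm{const}.
$$
The right-hand side is smallest on $\mathbb{Z}_0^d$ exactly at $z = z(\eps)$, and $F(\eps)$ attains this bound. So $F(\eps)$ minimizes $w_1$, and every minimizer has $m_\tau(\eps)$ cells of each type $\tau$.

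Among the fillings with these numbers of cells, $w_2$ is smallest exactly when equality holds in \eqref{eq:cut} for all $Q$. This means that in each direction $i$ the cells of type $\tau$ occupy the positions $o_{\tau,i} + 1, \ldots, o_{\tau,i} + m_\tau$.

For such a filling, the mean of $\pos_i(c) - \pos_1(c)$ over the cells of type $\tau$ equals $o_{\tau,i} - o_{\tau,1}$. By strict convexity, $w_3$ is smallest exactly when all these differences equal their means, that is, when $F = F(\eps)$. This proves the claim.

There are finitely many fillings, so $w = w_1 + \eta w_2 + \eta^2 w_3$ works for all small enough $\eta > 0$.
\end{proof}

\subsection{Disjointness}

\begin{proposition}\label{prop:disjoint}
There is $K_0$, depending only on $d$, such that for $K \ge K_0$ the standard fillings $F(\eps)$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Suppose that $\eps \ne \tilde\eps$ and that $F(\eps)$ and $F(\tilde\eps)$ share a cell, of type $\tau = (t,j)$. For any quantity $\phi$ depending on the string, write $\delta\phi := \phi(\eps) - \phi(\tilde\eps)$. Comparing the positions of the common cell, we see that $\delta o_{\tau,i}$ does not depend on $i$. Reading directions cyclically, we thus have
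\begin{equation}\label{eq:same}
\delta o_{\tau,i} - \delta o_{\tau, j-1} = 0 \qquad (i \ne j-1).
\end{equation}

The number $\delta o_{\tau,i}$ is the sum of $\delta x_{t',j'} = \delta z_{j'} + \delta y_{t',j'}$ over the fewer than $2d$ types $(t',j')$ preceding $\tau$ in direction $i$. By the order of the lists, the terms $\delta z_{j'}$ add up to $R_i(\delta z)$, where
$$
R_i(v) := v_{i+1} + v_{i+2} + \cdots + v_{j-1}
$$
with cyclic indices. Here $R_{j-1} = 0$ and $R_j$ has $d-1$ terms. This remains true if $\tau$ is in the second half of a concatenated list, because the first half contributes $\sm(\delta z) = 0$.

Let $R := (R_i)_{i \ne j-1} : \mathbb{R}^d \to \mathbb{R}^{d-1}$. The vector $R(v)$ determines $v_{j'}$ for all $j' \ne j$, so $R$ is injective on the hyperplane $\sm = 0$. The matrix $\Phi_H$ maps $\mathbb{R}^{d-1}$ isomorphically onto this hyperplane. Hence $M_j := R\, \Phi_H$ is an invertible rational matrix depending only on $d$ and $j$.

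By \eqref{eq:z} and Lemma~\ref{lem:linear},
$$
\delta z = -\theta\, \Phi_H\, \delta A + O(\|\delta a\|), \qquad \delta y_{t'} = \Phi_{t'}\, \delta A + O(\|\delta a\|).
$$
Substituting this into \eqref{eq:same} we obtain
\begin{equation}\label{eq:near}
\| (N - \theta M_j)\, \delta A \| \le C\, \|\delta a\|.
\end{equation}
Here $C$ depends only on $d$, and $N$ is a square matrix each of whose entries is a signed sum of at most $4d$ elements of $\mathcal{K}$. All matrices of this kind form a compact set $\mathcal{N}$ of {\it rational} matrices, depending only on $d$.

For $N \in \mathcal{N}$, the polynomial $\det(N - \xi M_j)$ in $\xi$ has rational coefficients and leading coefficient $\pm \det M_j \ne 0$. Since $\theta$ is transcendental, $N - \theta M_j$ is invertible. By compactness there is $\gamma > 0$, depending only on $d$, such that
$$
\|(N - \theta M_j)\, v\| \ge \gamma \|v\| \qquad \text{for all } N \in \mathcal{N},\ j \in [d],\ v \in \mathbb{R}^{d-1}.
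$$
As $\delta A = (-2)^K \delta a$ and $\delta a \ne 0$, the inequality \eqref{eq:near} gives $\gamma\, 2^K \le C$. This is false for large $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove at the same time that $\omega_+^n \ne 0$ in the stated range. By decreasing $c_d$ we may assume that $k$ is large. Take $K = K_0 \ge 1$. Write $k = k' + k''$ with $k', k''$ odd and at least $k/2 - 1$. There are $2dH = O(\log k)$ types. Let
$$
\mu_0 := \left\lfloor \frac{k/2 - 1}{2dH} \right\rfloor,
$$
and let $L$ be the largest integer with $B\, 2^{K+L} < \mu_0$. For large $k$ we have $L \ge 1$ and $2^{K+L} \le k$. We also have $2^L \ge c\, k/\log k$ for some constant $c > 0$.

Choose two systems of parameters $\mu_\tau \ge \mu_0$, one with sum $k'$ and the other with sum $k''$. Both satisfy \eqref{eq:mu}. Let $\mathcal{C}$ and $\mathcal{C}'$ be the corresponding block cycles. Identify the wire $u_{i,p}$ of each cycle with the wire $v_{i,p}$ of the other one, and keep all other slices distinct. In every direction this gives exactly $k$ slices; in direction $2$ their number is
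$$
\big( k' + (d-1)L \big) + \big( k'' + (d-1)L \big) - 2(d-1)L = k.
$$
Numbering them by $[k]$, with the slices of $\mathcal{C}$ first in direction $1$, we arrive at the setting of \textsection\,\ref{sec:split}.

If $J \subseteq W$ has the strings $(\eps, \eps')$ with respect to $\mathcal{C}$, then $W \setminus J$ has the strings $(\eps', \eps)$ with respect to $\mathcal{C}'$. By Lemma~\ref{lem:counts}~(i) and the existence of standard fillings, $\mathcal{J}$ consists exactly of the sets with $\eps' = \eps$. Hence
$$
|\mathcal{J}| = 2^{(d-1)L} \ge c^{\,d-1} \left( \frac{k}{\log k} \right)^{d-1}.
$$
The sets $\mathcal{C}$ and $\mathcal{C}'$ are disjoint, so the weights given by Proposition~\ref{prop:light} combine into a single weight satisfying condition (a) of Lemma~\ref{lem:split}. Condition (b) holds by Proposition~\ref{prop:disjoint}. Thus for every $n \le |\mathcal{J}|$ there is a magic set $T$ such that $\psi_T$ has coefficient $\pm n!$ in $\omega^n$ and in $\omega_+^n$. By Proposition~\ref{prop:known}~(ii) we get $AT_d(k,T) = \pm n!$. \qed

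\begin{remark}
For even $k$, permuting the symbols of a partial Latin hypercube preserves its sign, so $n!$ always divides $AT_d(k,T)$. The value in Theorem~\ref{thm:main} is therefore the smallest possible nonzero one.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:degree}}
(i) The lower bound and the statement about odd $k$ are contained in Proposition~\ref{prop:known}~(iii). Let $C \ge 10$ and $k_0 = C n^{1/(d-1)} \log n$. Then $\log k_0 \le (2 + \log_2 C) \log n$. The function $k/\log k$ increases for $k \ge 3$, so for $k \ge k_0$ we have
$$
\frac{k}{\log k} \ge \frac{C}{2 + \log_2 C}\, n^{1/(d-1)}.
$$
For a large enough constant $C$, Theorem~\ref{thm:main} therefore applies to $n$ and every even $k \ge k_0$. By Proposition~\ref{prop:known}~(i) it gives an invariant $\Delta_T$ of degree $nk$ with $\Delta_T(I_n) = \pm n!$. In particular, $k_d(n) \le k_0 + 2$.

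(ii) Restrict $\Delta_T$ to symmetric tensors. The restriction is invariant under the diagonal subgroup $\mathrm{SL}(n) \subset G$, and $I_n$ is the symmetric tensor of the power sum. So the upper bound follows from (i).

The lower bound is the usual pigeonhole argument, cf.~\cite{bi}. By the first fundamental theorem for $\mathrm{SL}(n)$, the invariants of degree $N$ are spanned by complete contractions of $N$ copies of the form with $q = dN/n$ copies of the determinant tensor. At the power sum, such a contraction is a signed count of the colourings of the $N$ copies by $[n]$ in which every determinant sees every colour once. There are no such colourings if some copy is attached twice to one determinant. If two copies are attached to the same $d$ determinants, then exchanging their colours multiplies the sign by $(-1)^d = -1$, and the count is zero again. Hence a nonzero value requires
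$$
N \le \binom{q}{d} \le \frac{(dN/n)^d}{d!},
$$
that is, $N^{d-1} \ge d!\, d^{-d}\, n^d$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}
Take $d = 3$ and $c = c_3$. Identify the generator $e_{(i,j,l)}$ with $e_i \otimes x_{jl} \in \mathbb{C}^k \otimes E^*$, where the $x_{jl}$ are the coordinates on $E$. Consider the linear map
$$
\mathrm{Sym}^k E^* \to \bigwedge^k (\mathbb{C}^k \otimes E^*), \qquad f \mapsto \omega_f,
$$
which is defined on products of linear forms by
$$
\xi_1 \cdots \xi_k \mapsto \sum_{\pi \in S_k} (e_1 \otimes \xi_{\pi(1)}) \wedge \cdots \wedge (e_k \otimes \xi_{\pi(k)}).
$$
Up to a scalar, this is the inclusion of the summand $\bigwedge^k \mathbb{C}^k \otimes \mathrm{Sym}^k E^*$. So it is $\mathrm{GL}(E)$-equivariant, and each $\omega_f$ is $\mathrm{SL}(k)$-invariant. Expanding the determinant and the permanent, we get
$$
\omega_{\det_k} = \omega, \qquad \omega_{\per_k} = \omega_+.
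$$

By skew Howe duality, the $\mathrm{SL}(k)$-invariants of $\bigwedge^{kn} (\mathbb{C}^k \otimes E^*)$ form the irreducible $\mathrm{GL}(E)$-module $V((k^n))^*$, for $n \le k^2$. Thus $f \mapsto \omega_f^{\,n}$ is an equivariant homogeneous polynomial map of degree $n$ with values in $V((k^n))^*$. Pulling back linear functions gives a homomorphism of $\mathrm{GL}(E)$-modules
$$
V((k^n)) \to \mathbb{C}[\Omega(f)]_n,
$$
which is injective whenever $\omega_f^{\,n} \ne 0$. By the proof of Theorem~\ref{thm:main}, this holds for $f = \det_k$ and $f = \per_k$ and all $n \le c\, k^2/\log^2 k$.

We finish as in \cite{kumar}. The variety $\Omega(f)$ is irreducible, so a product of nonzero highest weight vectors in $\mathbb{C}[\Omega(f)]$ is a nonzero highest weight vector. Take one factor of weight $(k^n)$ and degree $n$ for each column of $\lambda$, where $n \le \ell(\lambda)$ is the height of the column. The product has weight $k\lambda$ and degree $|\lambda|$. \qed

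\begin{remark}
The $m \times m$ permanent, padded to degree $k$, involves $m^2 + 1$ variables. So all representations in the coordinate ring of its orbit closure have at most $m^2 + 1$ rows. By Theorem~\ref{thm:det}, none of those of the form $V(k\lambda)$ is an occurrence obstruction once $k \ge C m \log m$ is even, for a suitable constant $C$. Kumar's theorem gives this for $k \ge m^2 + 1$, conditionally. Arbitrary occurrence obstructions were ruled out for $k \ge m^{25}$ in \cite{bip}.
\end{remark}

\begin{remark}
For $n = k^2$ the form $\omega_f^{\,n}$ is a multiple of the volume form. Expanding it shows that the coefficient is a nonzero constant times
$$
\sum_{\pi_1, \ldots, \pi_k \in S_n} \sgn(\pi_1 \cdots \pi_k) \prod_{i=1}^n f_{\pi_1(i), \ldots, \pi_k(i)},
$$
where $f$ is written as a symmetric tensor. This is Cayley's invariant, denoted by $P_{k,k^2}(f)$ in \cite{bi}. Hence two questions posed separately in that paper are equivalent: whether $P_{k,k^2}(\det_k) \ne 0$, and whether $AT_3(k) \ne 0$. A positive answer would extend the determinant part of Theorem~\ref{thm:det} to all $\lambda$ with $\ell(\lambda) \le k^2$.
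\end{remark}

\end{document}
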